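\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Online Subadditive Combinatorial Allocations\\ from One Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MacRury, Neogi, Pashkovich, Singla, Sundaram, and Swamy (SODA 2027) gave a
$(6+\epsilon)$-competitive algorithm for online combinatorial allocation with
subadditive valuations that runs in expected polynomial time with demand
oracles. We give a short proof of their theorem, with a worst-case time bound.

Our algorithm draws one random directed graph whose arcs are labelled by
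bundles from the configuration LP. The seller and each buyer pick a random
vertex. A buyer claims an item of its LP bundle if that item can travel to at
least as many vertices from the buyer's vertex as from the seller's. The
analysis consists of a birthday bound and the symmetry of three random
vertices. It needs no recursion, fixed point or stochastic dominance, and it
does not scale down the LP.
\end{abstract}

\section{Introduction}

A seller holds $m$ distinct items and meets $n$ buyers one at a time. The
buyers' valuations for bundles are drawn independently from known
distributions. On seeing a valuation, the seller must decide for good which
unsold items that buyer gets. The benchmark is the expected welfare of the best
allocation in hindsight.

For fractionally subadditive valuations, Feldman, Gravin, and
Lucier~\cite{FGL15} achieved the optimal competitive ratio of $2$. For general
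subadditive valuations, D\"utting, Kesselheim, and Lucier~\cite{DKL20} achieved
$O(\log\log m)$, and Correa and Cristi~\cite{CC23} then used a fixed-point
theorem to show that a $6$-competitive algorithm exists. MacRury et
al.~\cite{MNP26} made this efficient, at ratio $6+\epsilon$, with a recursive
sampling procedure. Kroll et al.~\cite{KMRS26} have since reached $4+\epsilon$
with a more elaborate recursion. Both efficient algorithms rest on solving an
equation between distributions of random vectors and on controlling the
recursion that samples the solution.

\paragraph{Our results.}
We prove the main theorem of~\cite{MNP26} without either step.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$. Online combinatorial allocation with subadditive valuations
admits an algorithm with expected welfare at least $\E[\OPT]/(6+\epsilon)$.
Given demand oracles, its worst-case running time is polynomial in $n$, $m$,
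$1/\epsilon$, and the total support size of the distributions.
\end{theorem}

The only outside result we use is the ellipsoid method, to solve the standard
LP. The rest of the proof is Lemmas~\ref{lem:birthday} and~\ref{lem:retain}.
It also covers distributions that can only be sampled
(Section~\ref{sec:samples}). We do not reprove the ratio $4+\epsilon$
of~\cite{KMRS26} or the refinement for identical distributions
in~\cite{MNP26}.

\subsection{Our Techniques}

\paragraph{Prior approaches.}
In the template of Correa and Cristi, each buyer puts random scores on the
items and takes the unsold items whose scores clear a random threshold vector.
MacRury et al.\ let each buyer score only a tentative bundle drawn from the LP.
They arrange that, up to a shift that breaks ties, three vectors have the same
law: the buyer's scores, the threshold, and an upper bound on the competing
scores. The buyer gets the items on which these three are in decreasing order.
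There are six orders, so subadditivity gives a sixth of the bundle's value.

The difficulty is that the competition is itself made of scores, which makes
the requirement circular. MacRury et al.\ meet it with a procedure that calls
itself on intersections of bundles. They scale down the LP to make the
recursion subcritical, and prove that it stops almost surely. They then show by
coupling and induction that its outputs on nested bundles are consistent, and
derive a stochastic dominance relation by a second coupling. A worst-case time
bound takes a further truncation.

\paragraph{Our approach via reachability.}
We obtain the three vectors as \emph{three random rows of one table}, so their
symmetry holds whatever the table contains. The rows are indexed by the
vertices of a random directed graph. Each vertex is a simulated market: for
each buyer it has one arc, which carries a random tentative bundle and points
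to a random vertex. The score of an item at a vertex is the number of vertices
reachable along arcs that carry the item.

Each real buyer also has a tentative bundle and picks a random vertex, so the
real market looks like one more vertex. In the analysis we write it over a
random vertex $u$. This preserves the law of the graph. By a birthday bound,
reachable sets are small, so the scores used by the algorithm rarely change.
Meanwhile $u$ now outscores each competing buyer, since it reaches everything
that buyer's vertex reaches. No equation between distributions has to be
solved. The price is a large polynomial: for $\epsilon\le1$ the graph has
$\Theta(m^2/\epsilon^2)$ vertices.

\paragraph{What is borrowed.}
The threshold template is from~\cite{CC23}, and for one item from Rubinstein,
Wang, and Weinberg~\cite{RWW20}. Imitating the competition and then applying
subadditivity goes back to Feldman et al.~\cite{FFGL13}. The cover by six
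orders, and the aim of making a market outscore its own buyers, are
from~\cite{MNP26}. Labelling a graph with LP bundles and forming one subgraph
per item is Feige's idea~\cite{Fei09}. His offline rounding orients subgraphs
of a regular graph of high girth, and \cite{MNP26} explain their recursion as a
version of it on an infinite tree. Our graph resembles that tree locally, but
the proof never uses this. Bounding reachable sets in random digraphs is
classical (see, e.g., \cite{Kar90}), and overwriting one sample is familiar
from stability arguments in learning theory~\cite{BE02}. Our contribution is
to replace the recursive score generator and its analysis by reachability
counts and the overwriting step.

\subsection{Further Related Work}

\emph{Prophet inequalities.}
The result of Kroll et al.~\cite{KMRS26} implies the main theorem
of~\cite{MNP26} by a longer route. It combines a sharper form of the Mirror
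Lemma of~\cite{CC23}, a capped fixed point, a tail bound proved with
Gr\"onwall's inequality, and a recursive sampler. Chawla and Dang~\cite{CD26}
obtain ratio $120$ from one sample per buyer. Their scores come from the
minimax theorem, and they show that such scores need exponentially many queries
in general. Cristi and Zhang~\cite{CZ26} show that ratio $2$ is unattainable
for subadditive buyers.

\emph{Subadditive optimization.}
Chen et al.~\cite{CFHLZ26} use a tree form of Feige's rounding for the offline
Santa Claus and weighted Nash social welfare problems.

\section{Model and Preliminaries}\label{sec:prelim}

\paragraph{Model.}
A valuation is a function $v:2^{[m]}\to\mathbb{R}_{\ge0}$ with
$v(\emptyset)=0$ that is monotone and subadditive, meaning
$v(S)\le v(S\cup T)\le v(S)+v(T)$ for all $S,T\subseteq[m]$. The valuations
$v_1,\dots,v_n$ are independent, and $v_i$ equals $v_{i,\tau}$ with probability
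$q_{i,\tau}>0$, where the \emph{type} $\tau$ ranges over a finite set
$\Gamma_i$. Buyers come in a fixed order. Buyer $i$ reveals its type and at
once receives a set $\ALG_i$ of unsold items. The welfare is
$\sum_i v_i(\ALG_i)$, and $\OPT$ is the largest welfare of any allocation for
the realized valuations.

\paragraph{Computational access.}
We know the $q_{i,\tau}$ and have a \emph{demand oracle} for each $v_{i,\tau}$.
On prices $p\in\mathbb{R}^m_{\ge0}$, it returns a set $S$ maximizing
$v_{i,\tau}(S)-\sum_{j\in S}p_j$, together with its value. As usual, numbers
are rational and their bit length counts toward the input size. A draw from an
explicitly listed distribution is an elementary step. (With fair coins only,
each draw takes expected polynomial time.)

\paragraph{Ex-ante configuration LP.}
The following standard fact is all we need from the LP.

\begin{fact}\label{fact:lp}
In polynomial time one can list a distribution over bundles for each buyer and
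type, with the following property. If each buyer $i$ independently draws a
\emph{tentative bundle} $T_i$ from the distribution for its realized type, then
\begin{align}
 \sum_{i}\Pr[j\in T_i]&\le 1\qquad\text{for every item }j,\label{eq:load}\\
 \sum_{i}\E[v_i(T_i)]&\ge\E[\OPT].\label{eq:value}
\end{align}
\end{fact}

\begin{proof}
Maximize $\sum_{i,\tau,S}x_{i,\tau,S}\,v_{i,\tau}(S)$ over $x\ge0$ subject to
\[
 \sum_S x_{i,\tau,S}\le q_{i,\tau}\quad\text{for all }i,\tau,
 \qquad\qquad
 \sum_{i,\tau}\sum_{S\ni j}x_{i,\tau,S}\le1\quad\text{for all }j.
\]
The probabilities that $i$ has type $\tau$ and gets $S$ in the hindsight
optimum form a solution of value $\E[\OPT]$. The dual has variables
$\lambda_{i,\tau},p_j\ge0$ and constraints
$\lambda_{i,\tau}\ge v_{i,\tau}(S)-\sum_{j\in S}p_j$, so one demand query per
type separates it. Given a separation oracle for the dual of a feasible and
bounded rational LP, the ellipsoid method finds an optimal primal solution of
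polynomial support in polynomial time~\cite[Section~6.5]{GLS88}. Take such an
$x$. Let buyer $i$ of type $\tau$ draw $S\neq\emptyset$ with probability
$x_{i,\tau,S}/q_{i,\tau}$, and $\emptyset$ otherwise.
\end{proof}

The pairs $(v_i,T_i)$ are independent across buyers. We write $\mu_i$ for the
law of $T_i$, averaged over the type.

\section{Reachability Scores}\label{sec:scores}

Fix a positive integer $K$ and put $N=K^2$.

\begin{definition}[Graph and scores]\label{def:graph}
The random directed graph $G$ has vertex set $[N]$, and each vertex has $n$
outgoing arcs, numbered $1,\dots,n$. Arc $i$ of a vertex has a \emph{label}
drawn from $\mu_i$ and a uniformly random head in $[N]$. All labels and heads
are independent; loops and parallel arcs are allowed.

For an item $j$, let $G_j$ consist of the arcs whose labels contain $j$. Let
$R_j(a)$ be the set of vertices reachable from $a$ in $G_j$, including $a$
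itself. The \emph{score} of $j$ at $a$ is $r_j(a)=|R_j(a)|$.
\end{definition}

\begin{lemma}[Birthday bound]\label{lem:birthday}
For every item $j$ and vertex $a$, we have $\E[r_j(a)]\le2K$.
\end{lemma}

\begin{proof}
By~\eqref{eq:load}, $G_j$ has an arc from one given vertex to another with
probability at most $1/N$. Arcs leaving different vertices are independent, so
a given sequence of distinct vertices $a,a_1,\dots,a_\ell$ is a path in $G_j$
with probability at most $N^{-\ell}$. There are $(N-1)\cdots(N-\ell)$ such
sequences, and every vertex of $R_j(a)$ ends such a path for some $\ell\ge0$.
Hence
\[
 \E[r_j(a)]\le\sum_{\ell=0}^{N-1}\prod_{t=1}^{\ell}\Bigl(1-\frac tN\Bigr)
 \le K+\sum_{s\ge1}\Bigl(1-\frac1K\Bigr)^{s}\le 2K,
\]
because the first $K$ products are at most $1$ and every factor with $t\ge K$
is at most $1-1/K$.
\end{proof}

\section{\texorpdfstring{$(6+\epsilon)$}{(6+epsilon)}-Competitive Online Algorithm}

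\subsection{Valuation Distributions with Finite Supports}

\begin{algo}\label{alg:online}
All draws below use fresh randomness.
\begin{enumerate}
\item Before the first arrival, draw $G$ and a uniform vertex $z$.
\item When buyer $i$ arrives, draw its tentative bundle $T_i$ and a uniform
vertex $y_i$. The buyer \emph{claims} each $j\in T_i$ with
$r_j(y_i)\ge r_j(z)$, and receives the claimed items that are still unsold.
\end{enumerate}
\end{algo}

\begin{lemma}[Value retention]\label{lem:retain}
For every buyer $i$,
\[
 \E[v_i(\ALG_i)\mid v_i,T_i]\ge\Bigl(\frac16-\frac{6m}{K}\Bigr)v_i(T_i).
\]
\end{lemma}

The theorem follows by choosing $K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=\lceil 36m(1+6/\epsilon)\rceil$, so that
$\frac16-\frac{6m}K\ge\frac1{6+\epsilon}$. Taking expectations in
Lemma~\ref{lem:retain}, summing over $i$ and using~\eqref{eq:value} gives the
welfare bound. After solving the LP, Algorithm~\ref{alg:online} makes $O(nN)$
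draws and at most $(n+1)m$ breadth-first searches, each in a graph with $N$
vertices and at most $nN$ arcs.
\end{proof}

\subsection{Value Retention Guarantee}

\begin{proof}[Proof of Lemma~\ref{lem:retain}]
Fix $(v_i,T_i)$, which is independent of all the other randomness. For the
analysis only, draw one more independent uniform vertex $u$. Form $G'$ from $G$
as follows: for each $k\ne i$, replace arc $k$ of $u$ by an arc with label
$T_k$ and head $y_k$. Write $r'_j$ for the scores in $G'$.

\medskip\noindent\emph{Step 1: three random vertices.}
Whatever the values of $y_i,z,u$, we have only replaced some arcs of $G$ by
independent arcs with the same laws, so $G'$ has the law of $G$. Thus $G'$ is
independent of $(y_i,z,u)$. In other words, given $G'$, these are still three
independent uniform vertices. Let
\[
 B=\{j\in T_i:\ r'_j(y_i)\ge r'_j(z)\ge r'_j(u)\}.
\]
Permuting $y_i,z,u$ in this definition gives six identically distributed sets.
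They cover $T_i$, since any three numbers can be sorted. By subadditivity,
\begin{equation}\label{eq:six}
 6\,\E[v_i(B)]\ge v_i(T_i).
\end{equation}

\noindent\emph{Step 2: the vertex $u$ is rarely reached.}
For each item $j$, put
\[
 P_j=\{z,y_i\}\cup\{y_k:\ k\ne i,\ j\in T_k\}.
\]
Let $F$ be the event that $u\in R_j(a)$ for some item $j$ and some $a\in P_j$.
When $a$ is any one of $z,y_1,\dots,y_n$, the event $u\in R_j(a)$ is
independent of the tentative bundles, and by Lemma~\ref{lem:birthday} it has
probability $\E[r_j(a)]/N\le2/K$. A union bound and~\eqref{eq:load} give
\begin{equation}\label{eq:bad}
 \Pr[F]\le\sum_{j\in[m]}\Bigl(2+\sum_{k\ne i}\Pr[j\in T_k]\Bigr)\frac2K
 \le\frac{6m}K.
\end{equation}

\noindent\emph{Step 3: unless $F$ occurs, buyer $i$ receives all of $B$.}
Suppose $F$ does not occur. The graphs $G$ and $G'$ differ only in arcs leaving
$u$. So each $a\in P_j$ reaches the same set in $G'_j$ as in $G_j$, and
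$r'_j(a)=r_j(a)$. If $k\neq i$ and $j\in T_k$, then $G'_j$ has an arc from $u$
to $y_k$. Hence $u$ reaches both $R_j(y_k)$ and itself in $G'_j$. As
$u\notin R_j(y_k)$,
\begin{equation}\label{eq:beat}
 r'_j(u)>r_j(y_k)\qquad\text{whenever }k\ne i\text{ and }j\in T_k.
\end{equation}
Now let $j\in B$, so that $r_j(y_i)\ge r_j(z)\ge r'_j(u)$. By the first
inequality, buyer $i$ claims $j$. By the second and~\eqref{eq:beat}, no other
buyer does. Therefore $B\subseteq\ALG_i$.

\medskip
By Step~3 and monotonicity,
$v_i(\ALG_i)\ge v_i(B)-\mathbf{1}_F\,v_i(T_i)$ in every outcome. Take
expectations and apply~\eqref{eq:six} and~\eqref{eq:bad}.
\end{proof}

\emph{Remark.}
The same scores recover Feige's offline
$(2+\epsilon)$-approximation~\cite{Fei09}. Among the buyers $k$ with
$j\in T_k$, give item $j$ to one with the largest $r_j(y_k)$. Outside $F$,
\eqref{eq:beat} shows that buyer $i$ receives
$\{j\in T_i:r'_j(y_i)\ge r'_j(u)\}$. Step~1 with two vertices in place of
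three then gives the factor $\frac12-\frac{6m}K$.

\subsection{Sample-Access Variant}\label{sec:samples}

Lemmas~\ref{lem:birthday} and~\ref{lem:retain} hold for any independent pairs
$(v_i,T_i)$ that satisfy~\eqref{eq:load}. So the device
of~\cite[Section~5.3]{MNP26} for removing the dependence on support sizes
applies here too.

Suppose we can only sample the distributions, and have demand oracles for the
sampled and arriving valuations. For a profile $\mathbf v$, let $x^{\mathbf v}$
be the LP solution computed in Fact~\ref{fact:lp} when the valuations are fixed
to be $\mathbf v$. To draw $T_i$ given $v_i$, complete $v_i$ to a profile
$\mathbf v$ with fresh samples. Then pick $S\ne\emptyset$ with probability
$x^{\mathbf v}_{i,S}$, and $\emptyset$ otherwise.

The pairs $(v_i,T_i)$ are independent, and each completed profile has the law
of the true one. Averaging the item constraints and the objective of
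$x^{\mathbf v}$ over $\mathbf v$ therefore gives~\eqref{eq:load}
and~\eqref{eq:value}. Algorithm~\ref{alg:online} draws $n(N+1)$ bundles, each
at the cost of one LP. It is thus $(6+\epsilon)$-competitive and runs in time
polynomial in $n$, $m$ and $1/\epsilon$.

\subsection*{AI Declaration}
The proof and the text of this paper were produced by an AI model.

\end{document}
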